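\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
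\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Krdim}{Kr.dim}

\title{Faithfulness over tori and Gelfand--Kirillov dimension:\\
a short proof of Zhao's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be odd and let $K$ be a $p$-adic field of degree $n$. Zhao has
shown that an infinite-dimensional finitely generated mod-$p$ Iwasawa
module for a small open subgroup of $\SL_2(K)$, or of its inner form, is
finite and faithful over the Iwasawa algebra of a ramified torus if it
satisfies a Casimir annihilation condition. Its dimension is then $n$.
We give a short proof that treats both groups at once. Taking $p^r$th
powers moves the faithfulness problem to the commutative Iwasawa algebra
of the Lie lattice, where it is settled by a lemma on power series and
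the Stone--Weierstrass theorem. The proof also shows that faithfulness
holds without the Casimir condition.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Fix an odd prime $p$ and a field $K$ of degree $n=ef$ over $\Q_p$, where
$e$ is the ramification index. Throughout, $G$ is either $\GL_2(K)$ or
the unit group of the quaternion division algebra $D$ over $K$, and $\F$
is any field containing $\mathbf F_{p^{2f}}$. The admissible
$\F$-representations of $G$ that occur in the mod-$p$ Langlands program
are expected to have Gelfand--Kirillov dimension $n$.

Upper bounds come from ideals in graded Iwasawa algebras. This method is
due to Breuil--Herzig--Hu--Morra--Schraen \cite{BHH23} for unramified
$K$. Sorgdrager \cite{Sor26} extended it to every $K$ by means of
Casimir ideals.

In the other direction, Hu--Morra--Schraen \cite{HMS14} showed that
infinite-dimensional irreducible smooth representations of $\GL_2(K)$
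are faithful over the Iwasawa algebra of the integral upper unipotent
matrices. Timmins \cite{Tim26} excluded dimension one for split
semisimple groups over $K\neq\Q_p$. Zhao \cite{Zha26} then proved that,
for infinite-dimensional modules, the upper bound given by the Casimir
ideal is always attained. The purpose of this article is to give a much
shorter proof of Zhao's theorem.

Let $H=\exp(\fl)$ be the uniform subgroup of $G$ recalled in
Section~\ref{subsec:groups}, and let $\Lambda=\F[[H]]$. The ring
$\Lambda$ has a weighted filtration, and its graded ring $B$ contains
the Casimir ideal $J$. A finitely generated $\Lambda$-module $M$
satisfies the \emph{Casimir annihilation condition} if
\begin{equation}\label{eq:casimir}
 J^N\gr_\omega M=0\qquad\text{for some }N\geq1.
\end{equation}
The ramified torus is the subgroup $T=\exp(p^2\cO_K\Theta)\cong\Z_p^n$ of
$H$, where $\Theta\in G$ is a fixed square root of a uniformizer of $K$.
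Put $\Lambda_T=\F[[T]]$, and let $\delta_H$ denote canonical dimension
over $\Lambda$.

\begin{theorem}[{\cite[Thm.~1.1]{Zha26}}; Theorem~\ref{thm:main} below]
\label{thm:intro-main}
If a finitely generated $\Lambda$-module $M$ satisfies \eqref{eq:casimir}
and $\dim_\F M=\infty$, then $M$ is finitely generated and faithful over
$\Lambda_T$, and $\delta_H(M)=n$.
\end{theorem}

The difficulty lies in faithfulness. In \cite[\S4]{Zha26} this is
obtained by computing derivations along a tower of Frobenius pairs,
microlocalizing, and applying the control theorem of \cite{AWZ08,AW09}.
That argument relies on the geometry of the zero locus of $J$, and in the
split case it needs a second control argument for unipotent subgroups. We
use none of this, and we obtain a stronger statement.

\begin{theorem}[Theorem~\ref{thm:faithful}]\label{thm:intro-faithful}
Every finitely generated $\Lambda$-module of infinite dimension over $\F$
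is faithful over $\Lambda_T$.
\end{theorem}

Suppose that $b\in\Lambda_T$ kills such a module $M$. We show that $b=0$
in two steps. The first makes the problem commutative. Since $T$ is
abelian, $b^{p^r}$ and all its conjugates are supported on $H^{p^r}$, and
$H^{p^r}/H^{p^{2r}}$ is the additive group $\fl/p^r\fl$. From this we
deduce that the conjugates of $b$, viewed in the power series ring
$\Fb[[\fl]]$, vanish along a common formal curve. Such a curve is a
nontrivial character $\chi:\fl\to1+z\Fb[[z]]$.

In the second step we regard $b$ as a measure on $\log T$ and conjugate
by $\exp(p^ry)$ with $y\in\fl$. Letting $r$ grow, we find that the
measure $\chi b$ kills every character $x\mapsto\chi([y,x])$. These
characters form a group, and they separate points once $\chi$ is replaced
by a suitable conjugate. The Stone--Weierstrass theorem gives $b=0$.

The first step is the main new point. The second is a rigidity statement
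of a known kind, close to results of Chai \cite{Cha08}, Ardakov
\cite[\S8.1]{Ard12} and \cite{HMS14}; we prove what we need directly.
Expanding the action of $p^r$th powers to first order is an idea common
to those papers and to \cite{AWZ08,AW09}, and Lemma~\ref{lem:frobenius}
is a variant of Chai's lemma on power series \cite[\S3]{Cha08}. The
choice of $T$ and the brief argument for finite generation are Zhao's
\cite[\S3]{Zha26}. We include that argument, omitting the freeness of
$B/J$, which is not needed.

Section~\ref{sec:background} contains the definitions and the standard
results that we quote. Finite generation is proved in
Section~\ref{sec:torus} and faithfulness in
Section~\ref{sec:faithfulness}; these two sections are independent.
Section~\ref{sec:conclusion} combines them.

\section{Background}\label{sec:background}

The objects below are those of \cite[\S2]{Zha26}, which follows
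\cite[\S6]{Sor26}. Let $\varpi$ be a uniformizer of $K$, let $K_0$ be the
maximal unramified subfield of $K$, and let $L/K$ be the unramified
quadratic extension. Fix an embedding $\sigma_0$ of the residue field of
$L$ into $\F$, and write $\sigma_k(a)=\sigma_0(a)^{p^k}$. Let $\Fb$ be an
algebraic closure of $\F$.

\subsection{The groups}\label{subsec:groups}

Let $\fg$ be the space of elements of reduced trace zero in $M_2(K)$ or
in $D$. It is a simple Lie algebra over $K$. In the split case put
\[
 v^+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
 v^-=\begin{pmatrix}0&0\\\varpi&0\end{pmatrix},\quad
 v^0=\begin{pmatrix}\varpi&0\\0&-\varpi\end{pmatrix},\quad
 \Theta=v^++v^-.
\]
In the quaternionic case let $\eta\in L$ be a Teichm\"uller unit of trace
zero over $K$. Write $D=L\oplus\Theta L$ with $\Theta^2=\varpi$ and
$\Theta\eta=-\eta\Theta$, and put
$(v^+,v^-,v^0)=(\Theta,\eta\Theta,\varpi\eta)$. In both cases define
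\[
 \fl=p^2(\cO_Kv^+\oplus\cO_Kv^-\oplus\cO_Kv^0),\qquad
 \ft=p^2\cO_K\Theta,\qquad H=\exp(\fl),\qquad T=\exp(\ft).
\]
The map $\exp:\ft\to T$ is an isomorphism of groups.

We have $[\fl,\fl]\subseteq p\fl$, so $H$ is uniform. The subgroups
$U_r=H^{p^r}=\exp(p^r\fl)$ are open and normal, they form a basis of
neighbourhoods of $1$, and $\exp$ induces an isomorphism
$\fl/p\fl\cong H/U_1$. For $x,y\in\fl$ and $r\geq1$,
\begin{align}
 \exp(p^rx)\exp(p^ry)&\equiv\exp(p^r(x+y))\pmod{U_{2r}},
   \label{eq:product}\\
 \Ad(\exp(p^ry))x&\equiv x+p^r[y,x]\pmod{p^{2r}\fl}.
   \label{eq:adjoint}
\end{align}
The first congruence holds because each homogeneous term of the
Campbell--Hausdorff series maps $\fl\times\fl$ to $\fl$. The second holds
because $(\ad y)^m/m!$ preserves $\fl$ for all $m$. For these facts see
\cite[Ch.~4 and \S9.4]{DDMS99}.

Put $\Lambda=\F[[H]]$ and $\Lambda_T=\F[[T]]$. For a finitely generated
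$\Lambda$-module $M$, let $M_s=\F[H/U_s]\otimes_\Lambda M$ be its space
of $U_s$-coinvariants. Each $M_s$ is finite-dimensional, and
$M=\varprojlim_sM_s$ because $M$ is pseudocompact; see
\cite[\S1]{Koh17}.

\subsection{The weighted filtration and the Casimir ideal}

In this subsection and in Section~\ref{sec:torus}, the indices satisfy
$0\leq i,k<f$ and $0\leq j<e$, and $*\in\{+,-,0\}$. Choose a unit
$\alpha$ with $\cO_{K_0}=\Z_p[\alpha]$. The elements
$u^*_{i,j}=\exp(p^2\alpha^i\varpi^jv^*)$ form an ordered basis of $H$, so
$\Lambda$ consists of the ordered power series in the $u^*_{i,j}-1$. Fix
a rational number $c$ with
\[
 \frac1{p-1}<c<\frac1{p-1}+\frac1{2e}.
\]
Give $u^\pm_{i,j}-1$ the weight $c+j/e$, and give $u^0_{i,j}-1$ the
weight $c+(j+\frac12)/e$. The weight of a series is the least weight of
its monomials. This defines the filtration $F^\bullet_\omega\Lambda$,
which is indexed by $\Z$ after rescaling. It is a complete ring
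filtration defining the topology of $\Lambda$. By Lazard's theory, its
graded ring $B$ is the commutative polynomial ring on the $3n$ principal
symbols $\gr_\omega(u^*_{i,j}-1)$; see \cite[III.2.3]{Laz65} and
\cite[Lemma~6.3]{Sor26}.

Let $(\beta_i)$ be the trace-dual basis of $(\alpha^i)$ in $\cO_{K_0}$,
and let a bar denote reduction to the residue field. The matrix
$(\sigma_k(\overline\beta_i))$ is invertible. Put
\[
 s^*_{k,j}=\sum_i\sigma_k(\overline\beta_i)\gr_\omega(u^*_{i,j}-1).
\]
In the split case let
$(e_{k,j},f_{k,j},h_{k,j})=(s^+_{k,j},s^-_{k,j},s^0_{k,j})$. In the
quaternionic case write $\eta_k=\sigma_k(\overline\eta)$ and let
\[
 e_{k,j}=\tfrac12(s^+_{k,j}+\eta_k^{-1}s^-_{k,j}),\qquad
 f_{k,j}=\tfrac12(s^+_{k,j}-\eta_k^{-1}s^-_{k,j}),\qquad
 h_{k,j}=\eta_k^{-1}s^0_{k,j}.
\]
Thus $B=\F[e_{k,j},f_{k,j},h_{k,j}:k,j]$. Given constants
$\mu_{k,j}\in\F^\times$, put
\[
 E_k(X)=\sum_j\mu_{k,j}e_{k,j}X^{e-1-j}\in B[X],
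\]
and define $F_k(X)$ and $H_k(X)$ likewise from the $f_{k,j}$ and the
$h_{k,j}$. The \emph{Casimir ideal} $J$ is the ideal of $B$ generated by
all coefficients of the polynomials
\[
 H_k(X)^2+4XE_k(X)F_k(X)\qquad(0\leq k<f).
\]
Particular constants $\mu_{k,j}\in\F^\times$ are used in
\cite[\S2.2]{Zha26}. Our proof works for every choice.

\subsection{Filtered modules and dimension}

For a nonzero finitely generated module $M$ over a noetherian ring $R$,
let $j_R(M)$ be the least $i$ with $\Ext^i_R(M,R)\neq0$. If $R$ is
commutative, let $\Krdim_RM$ be the dimension of the support of $M$. For
$R=\Lambda$, the canonical dimension is $\delta_H(M)=3n-j_\Lambda(M)$.
In that case the filtration $(F_\omega^\bullet\Lambda)M$ is separated,
and its graded module $\gr_\omega M$ is finitely generated over $B$.

\begin{proposition}[{\cite[I.5.7, II.2.2.1 and III.2.5]{LvO96}}]
\label{prop:filtered}
Let $R$ be a complete filtered $\F$-algebra such that $\gr R$ is a
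polynomial ring in $d$ homogeneous variables of positive degree. Let
$M\neq0$ be an $R$-module with a compatible, exhaustive and separated
filtration such that $\gr M$ is finitely generated over $\gr R$. Then $M$
is finitely generated over $R$, and
\[
 d-j_R(M)=\Krdim_{\gr R}\gr M.
\]
\end{proposition}

\subsection{Measures}

Put $V=\Fb[[z]]$, with the $z$-adic topology. A \emph{measure} on a
profinite set $S$ is a $V$-linear map $\nu:C(S,V)\to V$, where $C$
denotes continuous functions. By linearity, $\nu$ preserves congruences
modulo every power of $z$. It therefore extends to a continuous linear
form on $C(S,\Fb((z)))=C(S,V)[1/z]$.

If $S$ is a profinite abelian group, we write $[x]\in\Fb[[S]]$ for the
element given by $x\in S$. Every $a\in\Fb[[S]]$ defines a measure
$\phi\mapsto\int\phi\,da$. Explicitly, if $\phi\bmod z^m$ factors through
a finite quotient of $S$ on which $a$ becomes $\sum\lambda_x[x]$, then
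$\int\phi\,da\equiv\sum\lambda_x\phi(x)\pmod{z^m}$. This measure is zero
only when $a=0$.

We shall use the non-archimedean Stone--Weierstrass theorem.

\begin{theorem}[Kaplansky \cite{Kap50}]\label{thm:sw}
Let $S$ be a profinite set and let $E$ be a field with a non-archimedean
absolute value. An $E$-subalgebra of $C(S,E)$ that contains the constants
and separates points is uniformly dense.
\end{theorem}

\section{The ramified torus \texorpdfstring{$T$}{T}}\label{sec:torus}

Following \cite[\S3]{Zha26}, we show that \eqref{eq:casimir} forces
finite generation over $\Lambda_T$. Put $t_{k,j}=e_{k,j}+f_{k,j}$ and
$B_T=\F[t_{k,j}:k,j]\subseteq B$.

\begin{lemma}\label{lem:graded-torus}
The filtration that $\Lambda$ induces on $\Lambda_T$ is complete, with
graded ring $B_T$.
\end{lemma}

\begin{proof}
The ring $\Lambda_T$ is the power series ring on the $n$ elements
$g_{i,j}-1$, where $g_{i,j}=\exp(p^2\alpha^i\varpi^j\Theta)$. In the
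quaternionic case $g_{i,j}=u^+_{i,j}$. In the split case
$g_{i,j}=u^+_{i,j}u^-_{i,j}\gamma^p$ for some $\gamma\in H$. Here
$\gamma^p-1=(\gamma-1)^p$ has weight at least $pc>c+1$, so the symbol of
$g_{i,j}-1$ is the sum of the symbols of $u^+_{i,j}-1$ and $u^-_{i,j}-1$.
In both cases, then,
\[
 t_{k,j}=\sum_i\sigma_k(\overline\beta_i)\gr_\omega(g_{i,j}-1).
\]
Hence the symbols of the $g_{i,j}-1$ are algebraically independent
generators of $B_T$. It follows that the weight in $\Lambda$ of a power
series in the $g_{i,j}-1$ is the least weight of its monomials, which
gives both assertions.
\end{proof}

\begin{proposition}\label{prop:finite}
A nonzero finitely generated $\Lambda$-module $M$ satisfying
\eqref{eq:casimir} is finitely generated over $\Lambda_T$, and
$\delta_H(M)=n-j_{\Lambda_T}(M)$.
\end{proposition}

\begin{proof}
Modulo a prime of $B$ containing $J$ and all $t_{k,j}$, we have
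$F_k=-E_k$ and $H_k^2=4XE_k^2$. Comparing the parities of the degrees in
$X$ gives $E_k=F_k=H_k=0$, so the prime contains all the variables of
$B$. Thus $B/(J^N+(t_{k,j})_{k,j})$ is finite-dimensional, and so is
$\gr_\omega M/(t_{k,j})_{k,j}\gr_\omega M$. By the graded Nakayama lemma,
$\gr_\omega M$ is finitely generated over $B_T$. Its Krull dimensions
over $B$ and over $B_T$ agree, since each is the order of the pole at $1$
of its Hilbert series. Now apply Proposition~\ref{prop:filtered} to
$R=\Lambda$ and, using Lemma~\ref{lem:graded-torus}, to $R=\Lambda_T$.
\end{proof}

\section{Faithfulness over the ramified torus}\label{sec:faithfulness}

Neither the filtration nor the Casimir ideal appears in this section. We
identify $\Lambda_T$ with $\F[[\ft]]$ through the exponential. An element
of $\Lambda_T$ can then be viewed in $\Lambda$, as a measure on $\ft$, or
in the Iwasawa algebra
\[
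 A=\Fb[[\fl]]
\]
of the \emph{additive} group $\fl$. The ring $A$ is a commutative power
series ring in $3n$ variables, and $H$ acts on it through $\Ad$.

\subsection{Passage to the Lie lattice}

\begin{proposition}\label{prop:character}
Let $M$ be a finitely generated $\Lambda$-module with $\dim_\F M=\infty$,
and let $b\in\Ann_{\Lambda_T}(M)$. There is a nontrivial continuous
character $\chi:\fl\to1+zV$ such that
\begin{equation}\label{eq:orbit}
 \int_{\ft}\chi(\Ad(g)x)\,db(x)=0\qquad\text{for all }g\in H.
\end{equation}
\end{proposition}

\begin{proof}
Let $\fa\subseteq A$ be the ideal generated by the elements $\Ad(g)b$ for
$g\in H$. We first show that $A/\fa$ has positive Krull dimension.

Let $r\geq1$. By \eqref{eq:product}, the map $x\mapsto\exp(p^rx)$ is a
group homomorphism $\fl/p^r\fl\to H/U_{2r}$. Combining it with Frobenius
on the coefficients, we get a ring homomorphism
\[
 \Phi_r:A\longrightarrow\Fb[\fl/p^r\fl]\longrightarrow\Fb[H/U_{2r}],
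 \qquad
 \sum\lambda_x[x]\longmapsto\sum\lambda_x^{p^r}\exp(p^rx).
\]
Write the image of $b$ in the commutative ring $\F[T/T^{p^{2r}}]$ as
$\sum\lambda_x\exp(x)$. Its $p^r$th power is
$\sum\lambda_x^{p^r}\exp(p^rx)$. Therefore
\[
 \Phi_r(\Ad(g)b)=g\,b^{p^r}g^{-1}\quad\text{in }\Fb[H/U_{2r}]
 \qquad(g\in H).
\]
Since $g\,b^{p^r}g^{-1}$ kills $M$, we conclude that $\Phi_r(\fa)$ kills
$\Fb\otimes_\F M_{2r}$.

Suppose that $\fa$ contains a power of the maximal ideal of $A$. Then
there is an $m\geq0$ such that $[p^mx]-1=([x]-1)^{p^m}$ lies in $\fa$ for
every $x\in\fl$. Applying $\Phi_r$ shows that $U_{r+m}$ acts trivially on
$M_{2r}$, for every $r\geq1$. Given $s>2m$, take $r=s-m$, so that
$2r\geq s+1$. Then $U_s$ acts trivially on the quotient $M_{s+1}$ of
$M_{2r}$, which means that $M_{s+1}\to M_s$ is bijective. Hence
$M=\varprojlim_sM_s$ is finite-dimensional, a contradiction.

We may therefore choose a prime $\fp\supseteq\fa$ with $A/\fp$ of
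dimension one. The normalization of a complete noetherian local domain is
finite over it, complete and local \cite[Ch.~0, 23.1.5--23.1.6]{EGA}. So
the normalization of $A/\fp$ is a complete discrete valuation ring with
coefficient field $\Fb$, and we identify it with $V$. We obtain a local
$\Fb$-algebra homomorphism $\rho:A\to V$ with kernel $\fp$. Put
$\chi(x)=\rho([x])$. This character is nontrivial, because the elements
$[x]-1$ generate the maximal ideal of $A$. By linearity and continuity,
$\rho(a)=\int\chi\,da$ for all $a\in A$. Thus \eqref{eq:orbit} is the
equality $\rho(\Ad(g)b)=0$.
\end{proof}

\subsection{A lemma on Frobenius powers}

\begin{lemma}\label{lem:frobenius}
Let $\nu$ be a measure on a profinite set $S$, and let $\psi\in C(S,V)$.
If $\nu(\psi^{p^r})\in z^{p^{2r}}V$ for all $r\geq1$, then $\nu(\psi)=0$.
\end{lemma}

\begin{proof}
Write $\psi=\sum_{j\geq0}\phi_jz^j$, with $\phi_j:S\to\Fb$ locally
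constant. It suffices to show that $\nu(\phi_j^{p^i})=0$ for all
$i,j\geq0$. We argue by induction on $j$. Fix $j$ and assume the claim
for all smaller indices.

Let $r\geq1$ satisfy $p^r>j$. Then $p^{2r}\geq(j+1)p^r$, and
\[
 \psi^{p^r}\equiv\sum_{l\leq j}\phi_l^{p^r}z^{lp^r}
 \pmod{z^{(j+1)p^r}}.
\]
Apply $\nu$. The terms with $l<j$ vanish, so
$z^{jp^r}\nu(\phi_j^{p^r})\in z^{(j+1)p^r}V$. That is,
\begin{equation}\label{eq:small}
 \nu(\phi_j^{p^r})\in z^{p^r}V\qquad\text{for all large }r.
\end{equation}
For $r\geq0$ let $W_r$ be the $\Fb$-span of the functions $\phi_j^{p^i}$
with $i\geq r$. The space $W_0$ is finite-dimensional, since its elements
are constant on the finitely many fibres of $\phi_j$. As $\Fb$ is
perfect, raising to the power $p^r$ is a semilinear bijection
$W_0\to W_r$. So the subspace $W_r$ has the same dimension as $W_0$, and
$W_r=W_0$. Now \eqref{eq:small} gives
$\nu(W_0)=\nu(W_r)\subseteq z^{p^r}V$ for all large $r$. Hence
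$\nu(W_0)=0$, which completes the induction.
\end{proof}

\subsection{Faithfulness}

\begin{theorem}\label{thm:faithful}
If $M$ is a finitely generated $\Lambda$-module with $\dim_\F M=\infty$,
then $\Ann_{\Lambda_T}(M)=0$.
\end{theorem}

\begin{proof}
Let $b\in\Ann_{\Lambda_T}(M)$, and take $\chi$ as in
Proposition~\ref{prop:character}. For $y\in\fl$, define a continuous
character of $\ft$ by
\[
 \psi_y(x)=\chi([y,x]).
\]

We first arrange that the $\psi_y$ separate the points of $\ft$. The
group $1+zV$ is torsion-free, so $\ker\chi=\fl\cap Y$ for a proper
$\Q_p$-subspace $Y$ of $\fg$. Let $P=[\fg,\Theta]$, a nonzero
$K$-subspace. The sum of the spaces $\Ad(g)P$ for $g\in H$ is $H$-stable.
It is thus an ideal of $\fg$ by \eqref{eq:adjoint}, and so equals $\fg$.
Hence some $\Ad(g)P$ is not contained in $Y$. Replacing $\chi$ by
$\chi\circ\Ad(g)$, which preserves \eqref{eq:orbit}, we may assume that
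$P\not\subseteq Y$. A nonzero $x\in\ft$ lies in $K^\times\Theta$, so
$[\fl,x]$ spans $P$ over $\Q_p$. Therefore $\psi_y(x)\neq1$ for some
$y\in\fl$, as required.

Now consider the measure $\nu(\phi)=\int_\ft\phi\chi\,db$ on $\ft$. For
$w\in\fl$ we have $\chi(p^{2r}w)=\chi(w)^{p^{2r}}\equiv1$ modulo
$z^{p^{2r}}$. So \eqref{eq:adjoint} gives, for $x\in\ft$, $y\in\fl$ and
$r\geq1$,
\[
 \chi\bigl(\Ad(\exp(p^ry))x\bigr)\equiv\chi(x)\,\psi_y(x)^{p^r}
 \pmod{z^{p^{2r}}}.
\]
Integrating against $b$ and using \eqref{eq:orbit}, we get
$\nu(\psi_y^{p^r})\in z^{p^{2r}}V$. By Lemma~\ref{lem:frobenius},
$\nu(\psi_y)=0$ for every $y\in\fl$.

Since $\psi_0=1$ and $\psi_y\psi_{y'}=\psi_{y+y'}$, the $\Fb((z))$-span
of the $\psi_y$ is an algebra containing the constants. It separates
points, so it is dense in $C(\ft,\Fb((z)))$ by Theorem~\ref{thm:sw}.
Thus $\nu=0$. The values of $\chi$ are units, so $b=0$.
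\end{proof}

\begin{remark}
The same proof applies with $\ft=\cO_Kx_0$ for any nonzero $x_0\in\fl$.
One can go further by quoting Ardakov. Our proof that $A/\fa$ has
positive dimension is valid for any uniform group $H$ and any closed
abelian subgroup $T$. Each minimal prime over $\fa$ is stable under an
open subgroup of $H$. If $\fl\otimes\Q_p$ is simple, that subgroup acts
irreducibly on $\fl\otimes\Q_p$, and by \cite[\S8.1]{Ard12} it then
stabilizes no prime of $A$ except zero and the maximal ideal. Hence
$\fa=0$, and Theorem~\ref{thm:faithful} holds in this generality. We do
not use this below.
\end{remark}

\section{The main theorem and its applications}\label{sec:conclusion}

\begin{theorem}\label{thm:main}
If a finitely generated $\Lambda$-module $M$ satisfies \eqref{eq:casimir}
and $\dim_\F M=\infty$, then $M$ is finitely generated and faithful over
$\Lambda_T$, and
\[
 \delta_H(M)=n.
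\]
\end{theorem}

\begin{proof}
The module $M$ is finitely generated over $\Lambda_T$ by
Proposition~\ref{prop:finite}, and faithful by
Theorem~\ref{thm:faithful}. Since $\Lambda_T$ is a commutative domain,
$M$ has positive rank over it, so
$\Hom_{\Lambda_T}(M,\Lambda_T)\neq0$. Thus $j_{\Lambda_T}(M)=0$, and
Proposition~\ref{prop:finite} gives $\delta_H(M)=n$.
\end{proof}

A smooth $\F$-representation $\pi$ of a compact $p$-adic Lie group is
admissible exactly when its linear dual $\pi^\vee$ is finitely generated
over the Iwasawa algebra \cite[Prop.~1.9]{Koh17}. Suppose that $\pi$ is
an admissible smooth representation of $G$ with a central character. The
central pro-$p$ group $Z_H=1+p^2\varpi\cO_K$ acts trivially on $\pi$, and
$HZ_H$ is open in $G$. So $\pi|_H$ is admissible, and
$\GKdim(\pi)=\delta_H(\pi^\vee)$ by definition. Taking $M=\pi^\vee$ in
Theorem~\ref{thm:main} recovers \cite[Cor.~1.2]{Zha26}.

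\begin{corollary}
If such a representation $\pi$ is infinite-dimensional and $\pi^\vee$
satisfies \eqref{eq:casimir}, then $\pi|_T$ is admissible, $\Lambda_T$
acts faithfully on $\pi^\vee$, and $\GKdim(\pi)=n$.
\end{corollary}

The application to Banach representations with an infinitesimal character
in \cite[Cor.~5.3]{Zha26} is deduced there from Theorem~\ref{thm:main},
the finite generation argument of Section~\ref{sec:torus}, and results of
\cite{Sor26}. That deduction needs no change.

\end{document}
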